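# Quantum Fisher information in the one-axis twisting model with spin flips and atom loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum Fisher information (QFI) generated by one-axis twisting of $N$ atoms when spontaneous emission, pumping, one-body loss and individual dephasing act together with collisional dephasing. For a coherent spin state $|\theta_0,\phi_0\rangle$ we derive an asymptotically exact formula for the maximal QFI, which extends into the non-Gaussian regime. We also prove an upper bound for every $N$, every time and every initial state. Any fixed nonzero rate of spin flips or loss removes the near-Heisenberg plateau. The best QFI then grows as $N^{5/3}$ without collisional dephasing and as $N^{3/2}$ with it, and we obtain both coefficients. An optimal readout uses the total spin and the atom number. For asymmetric noise it outperforms even a twisting echo with noiseless untwisting, and the best polar angle can lie off the equator.

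## 1. Introduction

The quantum Fisher information (QFI) fixes the precision with which a phase can be estimated from a quantum state when all measurements are allowed [1]. For $N$ two-level atoms, let $\mathcal F_{\max}$ be the QFI for a collective rotation about the best axis. The parameter

$$\chi^2=N/\mathcal F_{\max}\tag{1}$$

is at least $1$ for separable states and equals $1/N$ at the Heisenberg limit [2].

One-axis twisting (OAT), introduced by Kitagawa and Ueda to produce spin squeezing [3], brings $\chi^2$ down to a long plateau at $2/N$ [2]. In [4], Zhong *et al.* solved the noiseless problem for an arbitrary coherent spin state (CSS). They found that $\theta_0=\pi/2$ is optimal, and observed numerically that a plateau persists under collisional dephasing. Robustness of the QFI against phase noise was also found by Ferrini *et al.* [5]. In [6], Schulte *et al.* found echo protocols that retain Heisenberg scaling under collective or individual dephasing; see also [7, 8].

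Dephasing commutes with the twisting, whereas spin flips and losses do not. For these processes, spin correlation functions are known exactly [9], and particular readouts have been analysed. These include squeezing with losses [10, 11], nonlinear squeezing [7] and the dissipative twisting echo [12, 13]. Gains of order $N^{2/3}$ and $N^{1/2}$ are familiar from such work, but a particular readout only bounds the QFI from below. The QFI with losses was computed numerically in [14]. The general bounds of noisy metrology [15, 16] do not directly apply, because here the noise acts during the entangling dynamics and before the phase is encoded.

In this paper, we determine the large-$N$ QFI with all these processes present. We first prove that no separable input and no measurement can improve on the two exponents above. We then obtain the leading term of $\chi^2$ for a CSS, including its dependence on the time, the polar angle and all the rates. To our knowledge, neither the converse bound nor this formula was known. The formula shows that part of the noise counted in the echo analysis is recorded in the atoms and can be subtracted.

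Section 2 collects the properties of the QFI that we need. Section 3 introduces the model and derives the two main results. In section 4, we optimize $\chi^2$ and compare it with known readouts. Section 5 concludes, and two appendices contain the remaining calculations.

## 2. Quantum Fisher information

In this section, we recall the definition of the QFI and give some estimates based on purifications.

### 2.1. Definition

For $\rho=\sum_ip_i|i\rangle\langle i|$ and a generator $G$, the QFI is [1]

$$\mathcal F(\rho,G)=2\sum_{i,j}\frac{(p_i-p_j)^2}{p_i+p_j}|G_{ij}|^2=\sup_{O=O^\dagger}\frac{|{\rm Tr}\,O[G,\rho]|^2}{{\rm Tr}\,\rho O^2}.\tag{2}$$

It equals ${\rm Tr}\,\rho L^2$, where the symmetric logarithmic derivative (SLD) $L$ solves $-i[G,\rho]=\frac12\{L,\rho\}$. The QFI is convex in $\rho$ and does not increase under parameter-independent channels. Its square root is a seminorm in $G$. We set $\mathcal F_{\max}=\max_{\boldsymbol n}\mathcal F(\rho,J_{\boldsymbol n})$.

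### 2.2. Estimates from purifications

For any purification $\Psi$ of $\rho$ and any Hermitian $h$ on the purifying system [15],

$$\mathcal F(\rho,G)\le4\|(G-h)\Psi\|^2.\tag{3}$$

We often take $\Psi=\sqrt\rho$ with the Hilbert–Schmidt norm, so that $h$ acts by right multiplication. Comparing matrix elements gives

$$\|[G,\Psi]\|^2\le\tfrac12\mathcal F(\rho,G),\qquad G\Psi-\Psi h_G=\tfrac i2L\Psi,\tag{4}$$

where $(h_G)_{ij}=2\sqrt{p_ip_j}\,G_{ij}/(p_i+p_j)$.

An approximate version of the last identity also determines the QFI. Let $h$ and $\Lambda$ be Hermitian, and put $\Delta=G\Psi-\Psi h-\frac i2\Lambda\Psi$. Then

$$-i[G,\rho]=\tfrac12\{\Lambda,\rho\}-i(\Delta\Psi-\Psi\Delta^\dagger).$$

Equation (2) and the Cauchy–Schwarz inequality yield

$$\Big|\sqrt{\mathcal F(\rho,G)}-\|\Lambda\Psi\|\Big|\le2\|\Delta\|.\tag{5}$$

The lower bound is obtained by measuring $O=\Lambda$.

## 3. The maximal QFI in the OAT model with flips and loss

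In this section, we first write the noisy state as a mixture of rotated states. We then derive the upper bound and the solution for a CSS.

### 3.1. One-axis twisting model

Each atom has levels $|\uparrow\rangle$ and $|\downarrow\rangle$, and a level $|\varnothing\rangle$ that represents loss. The single-atom spin operators $s_\alpha$ vanish on $|\varnothing\rangle$. Measuring the time $\tau$ and all rates in units set by the twisting strength, we have

$$\frac{d\rho}{d\tau}=-i[J_z^2,\rho]+2\gamma\mathcal D[J_z]\rho+\sum_{k=1}^N\sum_\nu g_\nu\mathcal D[L_\nu^{(k)}]\rho,\tag{6}$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The first two terms are the model of [4]. The other processes are listed in table 1.

**Table 1.** Single-atom processes, with $x_\nu$ defined by $[s_z,L_\nu]=-\frac12x_\nu L_\nu$.

| Process | $L_\nu$ | $g_\nu$ | $x_\nu$ |
|---|---|---|---|
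| Spontaneous emission | $s_-$ | $g_-$ | $2$ |
| Pumping | $s_+$ | $g_+$ | $-2$ |
| Loss from $\uparrow$ | $\vert\varnothing\rangle\langle\uparrow\vert$ | $l_\uparrow$ | $1$ |
| Loss from $\downarrow$ | $\vert\varnothing\rangle\langle\downarrow\vert$ | $l_\downarrow$ | $-1$ |
| Individual dephasing | ${\rm diag}(1,-1,1)$ | $g_z$ | $0$ |

We assume throughout that the largest rate of leaving a level,

$$g=\max\{g_-+l_\uparrow,\;g_++l_\downarrow\},$$

is positive.

Let $R(\phi)=e^{-i\phi J_z}$ and $\varrho=e^{i\tau J_z^2}\rho(\tau)e^{-i\tau J_z^2}$. In this picture, a jump at time $t$ acts as $R(x_\nu t)L_\nu$, up to a phase. This phase kick is known from quantum-trajectory treatments [9, 10, 14]. Rotations about $z$ commute with the no-jump evolution, and with each $L_\nu$ up to a phase. Hence

$$\varrho=\mathbb E\big[R(\Phi)\rho_\omega R(\Phi)^\dagger\big],\qquad\Phi=B+\sum_kX_k,\qquad X_k=\sum_{\text{jumps of }k}x_\nu t.\tag{7}$$

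Here the jump record $\omega$ and the conditional state $\rho_\omega$ are those of the single-atom noise without twisting. The variable $B$ is an independent centred Gaussian of variance $2\gamma\tau$.

An equatorial generator becomes $G_\beta=\frac12(e^{-i\beta}A+e^{i\beta}A^\dagger)$, where $A=VJ_+V$ and $V=e^{i\tau J_z}$. Writing $\mathcal F_z=\mathcal F(\varrho,J_z)$, the seminorm property gives

$$0\le\sqrt{\mathcal F_{\max}}-\max_\beta\sqrt{\mathcal F(\varrho,G_\beta)}\le\sqrt{\mathcal F_z}.\tag{8}$$

From now on, $\Psi=\sqrt\varrho$. Let $L_z$ and $h_z$ be the operators of equation (4) for $G=J_z$, and put $W=e^{i\tau h_z}$. Then

$$\Omega\equiv V\Psi-\Psi W=-\frac12\int_0^\tau e^{itJ_z}L_z\Psi\,e^{i(\tau-t)h_z}dt,\qquad\|\Omega\|\le\frac\tau2\sqrt{\mathcal F_z}.\tag{9}$$

Direct expansion gives

$$A\Psi-\Psi WJ_+W=VJ_+\Omega+\Omega J_+W+V[J_+,\Psi]W.\tag{10}$$

The same identity holds for $A^\dagger$ with $\tau\to-\tau$ and $J_+\to J_-$. The two operators acting from the right, $WJ_+W$ and $W^\dagger J_-W^\dagger$, are mutually adjoint. They therefore combine into a Hermitian operator $h_\beta$ for each $G_\beta$.

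### 3.2. An upper bound for arbitrary initial states

**Theorem 1.** *There is an absolute constant $C$ such that, for all $N$, all rates, all $\tau>0$ and every initial state with maximal QFI $\mathcal F_0$,*

$$\mathcal F_{\max}(\tau)\le C\left[\mathcal F_0+N+\min\left\{N^2\tau^2\mathcal F_0,\ \frac{N^2\tau}{\gamma},\ \frac N{g\tau}\right\}\right].\tag{11}$$

*Proof.* Purify the input by $\psi_0=\sqrt{\rho(0)}$, and let $Q$ be right multiplication by $J_+$. By equation (4), both $\|(J_+-Q)\psi_0\|$ and $\|(J_--Q^\dagger)\psi_0\|$ are at most $\sqrt{\mathcal F_0}$.

Let $\mathcal V=\bigotimes_k\mathcal V_k$ be the isometry that applies the untwisted single-atom noise and stores the records. The transverse spin decays as

$$\mathcal V_k^\dagger s_\pm\mathcal V_k=\mu s_\pm,\qquad0<\mu\le e^{-g\tau/2}.$$

Thus $s_\pm\mathcal V_k-\mu\mathcal V_ks_\pm$ has norm at most $1$ and is annihilated by $\mathcal V_k^\dagger$. The contributions of different atoms are orthogonal, so $\|J_\pm\mathcal V-\mu\mathcal VJ_\pm\|\le\sqrt N$. For $u=\mathcal V\psi_0$ we obtain

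$$\|(J_+-\mu Q)u\|,\ \|(J_--\mu Q^\dagger)u\|\le d\equiv\sqrt{\mathcal F_0}+\sqrt N.\tag{12}$$

*The first two entries.* After adding a register for $B$, the vector $R(\Phi)u$ purifies $\varrho$. We have $J_+R(\Phi)=e^{i\Phi}R(\Phi)J_+$. Applying equation (3) to the Hermitian parts of $\mu e^{i\Phi}Q$ gives $\mathcal F(\varrho,J_{x,y})\le4d^2$. Equation (4) then gives

$$\|[J_\pm,\Psi]\|\le2d.\tag{13}$$

Equations (3), (9) and (10) now imply

$$\sqrt{\mathcal F(\varrho,G_\beta)}\le2N\tau\sqrt{\mathcal F_z}+4d.$$

The evolution commutes with rotations about $z$, so $\mathcal F_z\le\mathcal F_0$. Such a rotation is also a shift of the mean of $B$, so $\mathcal F_z\le1/(2\gamma\tau)$. With equation (8), this proves the first two entries of the minimum.

*Marked jumps.* For the last entry we may set $\gamma=0$, since a mixture of rotations cannot increase $\mathcal F_{\max}$. By symmetry, assume that $g$ is the rate of leaving $|\uparrow\rangle$. Put $\tau_1=\min\{\tau,1/g\}$.

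Consider an atom whose only level-changing jump in $[0,\tau_1]$ leaves $|\uparrow\rangle$ through channel $\nu$ at time $t$. Its Kraus operator depends on $t$ only through a scalar, whose squared modulus is at least $g_\nu e^{-g\tau_1}\ge g_\nu/e$. We split off the weight $(g_\nu/e)\sin^2(\pi t/\tau_1)$ and call this part of the record *marked*.

The probability operator for a mark is $\epsilon_1|\uparrow\rangle\langle\uparrow|$, with $\epsilon_1=g\tau_1/(2e)$. Condition on the whole record except the times of its $K$ marked jumps. These times are then independent, with density

$$b(t)=\frac2{\tau_1}\sin^2\frac{\pi t}{\tau_1}\quad(0\le t\le\tau_1),\qquad\int\frac{b'^2}{b}\,dt=\frac{4\pi^2}{\tau_1^2}.\tag{14}$$

The untwisted conditional state $u_\omega$ does not depend on them.

*The third entry.* In each conditioned block, the purification is

$$\Psi'(\boldsymbol t)=f(\boldsymbol t)R(\Phi)u_\omega,\qquad f=\prod_{j=1}^K\sqrt{b(t_j)},$$

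with $f$ extended by zero to $\mathbb R^K$. For $K\ge1$, the translation $\delta_j=2\tau/(Kx_{\nu_j})$ increases $\Phi$ by $2\tau$. Define an operator on the purifying system by

$$(h_+\psi)(\boldsymbol t)=\mu Q\,e^{i(\Phi-\tau)}\psi(\boldsymbol t-\boldsymbol\delta).$$

Then

$$\begin{aligned}(A-h_+)\Psi'&=e^{i(\Phi-\tau)}R(\Phi-2\tau)\big[f(\boldsymbol t)J_+-f(\boldsymbol t-\boldsymbol\delta)\mu Q\big]u_\omega,\\(A^\dagger-h_+^\dagger)\Psi'&=e^{-i(\Phi+\tau)}R(\Phi+2\tau)\big[f(\boldsymbol t)J_--f(\boldsymbol t+\boldsymbol\delta)\mu Q^\dagger\big]u_\omega.\end{aligned}$$

Since $|x_{\nu_j}|\ge1$ and $\mu\tau/\tau_1\le1$, equation (14) gives

$$\mu^2\|f-f(\cdot\mp\boldsymbol\delta)\|^2\le\mu^2\|\boldsymbol\delta\cdot\nabla f\|^2\le\frac{8\pi^2}{K+1}.$$

For $K=0$, take $h_+=0$. Summing over the blocks and using equation (12), we find

$$\|(A-h_+)\Psi'\|\le d+\sqrt8\,\pi\,\|(K+1)^{-1/2}Qu\|.$$

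If $n$ atoms are initially in $|\uparrow\rangle$, then $K$ is binomial, and

$$m(n)\equiv\mathbb E\frac1{K+1}\le\min\left\{1,\frac1{(n+1)\epsilon_1}\right\}.$$

In terms of the level populations, $J_-J_+\le(n_\uparrow+1)n_\downarrow$ and $J_+J_-\le n_\uparrow(n_\downarrow+1)$. Hence $\|(n_\uparrow+1)^{-1/2}J_\pm\|\le\sqrt N$, and

$$\|(K+1)^{-1/2}Qu\|=\|m(n_\uparrow)^{1/2}Q\psi_0\|\le\sqrt{\mathcal F_0}+\sqrt{N/\epsilon_1}.$$

The same estimates hold for $A^\dagger$. Finally, $1/\epsilon_1\le2e[1+1/(g\tau)]$, so equations (3) and (8) give the last entry. $\square$

For separable inputs, $\mathcal F_0\le N$. Maximizing equation (11) over time gives

$$\sup_\tau\mathcal F_{\max}\le C\Big[2N+\min\big\{N^{5/3}g^{-2/3},\ N^{3/2}(\gamma g)^{-1/2}\big\}\Big].\tag{15}$$

Heisenberg scaling therefore requires both $g=O(N^{-1/2})$ and $\gamma g=O(N^{-1})$. Waiting longer, which restores the plateau in [4], does not help: for $\tau\ge1/g$ the QFI is $O(N)$.

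The bound can also be iterated. For fixed $g$ and a separable input, $k$ twisting periods separated by arbitrary collective rotations give $\mathcal F_{\max}=O(N^{2-3^{-k}})$. No fixed number of periods recovers Heisenberg scaling.

### 3.3. The asymptotically exact solution of $\chi^2$

We now start from the CSS $|\theta_0,\phi_0\rangle$. By rotational symmetry we may set $\phi_0=0$. Write

$$p=\cos^2(\theta_0/2),\qquad q=1-p,\qquad r=\sin\theta_0,$$

and define

$$D_0=\tfrac43(g_-p+g_+q)+\tfrac13(l_\uparrow p+l_\downarrow q),\tag{16}$$

$$D=D_0-\frac{(g_-p^2-g_+q^2)^2}{g_-p^2+g_+q^2+4g_zpq}-\frac{(l_\uparrow p-l_\downarrow q)^2}{4(l_\uparrow p+l_\downarrow q)},\tag{17}$$

$$\sigma^2=\frac1{Nr^2}+2\gamma\tau+ND\tau^3.\tag{18}$$

A fraction with zero denominator is read as zero. Appendix A shows that $D_0/4\le D\le D_0$.

The kicks have total variance $ND_0\tau^3$ to leading order. The two subtractions in equation (17) are the parts that can be inferred from the total spin and the atom number.

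**Theorem 2.** *Fix $\theta_0\in(0,\pi)$ and the ratios of the five single-atom rates. Let $g$, $\gamma$ and $\tau$ depend on $N$ in any way such that*

$$\sigma\to0,\qquad\frac{\sigma^2}{N\tau^2}\to0,\qquad\frac{Ng\tau}{\ln N}\to\infty.\tag{19}$$

*Then, as $N\to\infty$,*

$$\boxed{\ \chi^2=\frac{2+o(1)}{1+e^{-2N\tau^2r^2}}\left(\frac1{N^2\tau^2r^4}+\frac{2\gamma}{N\tau r^2}+\frac{D\tau}{r^2}\right).\ }\tag{20}$$

For fixed rates, the conditions mean $\ln N/N\ll\tau\ll N^{-1/3}$. This range includes times $\tau\gtrsim N^{-1/2}$, at which the state wraps around the Bloch sphere and is far from Gaussian.

*Proof.* Put $S=Nr/2$ and $\epsilon=g\tau$. Since $D$ is of order $g$, conditions (19) imply

$$\delta\equiv\sigma+\epsilon+\tau/\sigma\to0.$$

A fixed rotation of $\varrho$ about $z$ only shifts $\beta$, so we subtract the mean of $\Phi$.

Let $N_\varnothing$ count the lost atoms, and introduce the observable

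$$Y=\frac{J_y}S+c_\perp\left(\frac{\boldsymbol J^2}N+\frac{N_\varnothing}2\right)-c_\varnothing N_\varnothing-c_0.\tag{21}$$

The coefficients $c_\perp$ and $c_\varnothing$ are given in equation (A.1). The constant $c_0$ makes the mean of $Y-J_y/S$ zero. In appendix A we prove

$$\|Y\Psi\|^2=\sigma^2[1+o(1)],\qquad\|Y^2\Psi\|=O(\sigma^2),\qquad\|(J_\pm/S-1)\Psi\|=O(\delta),\tag{22}$$

$$\big|{\rm Tr}\,\varrho\,Ye^{4i\tau J_z}Y\big|=\sigma^2\big[e^{-2N\tau^2r^2}+o(1)\big].\tag{23}$$

In appendix B we prove

$$\mathcal F_z\le[1+o(1)]/\sigma^2.\tag{24}$$

*The SLD for rotations about $z$.* Both $\boldsymbol J^2$ and $N_\varnothing$ commute with all components of $\boldsymbol J$. Therefore

$${\rm Re}\,\langle Y\Psi,L_z\Psi\rangle=i\langle[J_z,Y]\rangle=\langle J_x\rangle/S=1+o(1).$$

Expanding the square and using equations (22) and (24), we obtain

$$\|(\sigma L_z-Y/\sigma)\Psi\|\to0.\tag{25}$$

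We next replace $Y/\sigma$ by $y=M\sin[Y/(M\sigma)]$, where $M=\delta^{-1/2}$. The inequality $|x-M\sin(x/M)|\le x^2/M$ and equation (22) give $\|(y-Y/\sigma)\Psi\|\to0$. Also $\|y\|\le M$, and $\|[y,O]\|\le\|[Y,O]\|/\sigma$ in operator norm for every $O$.

For $|t|\le2\tau$, we may thus make the following replacements, each with error $O(\delta)$:

- Commute $y$ with $e^{itJ_z}$ or $J_\pm/S$. The commutators have operator norms $O(\tau/\sigma)$ and $O(1/(N\sigma))$.
- Replace $\Psi e^{ith_z}$ by $e^{itJ_z}\Psi$, by equations (9) and (24).
- Replace $J_\pm\Psi/S$ or $\Psi J_\pm/S$ by $\Psi$, by equation (22) and its adjoint.

These errors still vanish after multiplication by $y$, because $M\delta\to0$.

*The SLD for equatorial rotations.* Equations (9) and (25) give

$$\Omega=-\frac\tau{2\sigma}\big[yV\Psi+o(1)\big].$$

Each of the first two terms in equation (10) is then $-(S\tau/2\sigma)[yV^2\Psi+o(1)]$. The third is $O(\sqrt N)=o(S\tau/\sigma)$, by equations (13) and (19). For $A^\dagger$, the sign is reversed and $V^2$ becomes $V^{-2}$. Hence, uniformly in $\beta$,

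$$G_\beta\Psi-\Psi h_\beta=\tfrac i2\Lambda\Psi+o(S\tau/\sigma),\qquad\Lambda=-\frac{S\tau}\sigma\big\{y,\sin(2\tau J_z-\beta)\big\}.\tag{26}$$

Equation (5) now yields

$$\mathcal F(\varrho,G_\beta)=\frac{N^2r^2\tau^2}{2\sigma^2}\Big[1-{\rm Re}\big(e^{-2i\beta}\,{\rm Tr}\,\varrho\,ye^{4i\tau J_z}y\big)+o(1)\Big].$$

By equation (23), the maximum of the bracket over $\beta$ is $1+e^{-2N\tau^2r^2}+o(1)$. The correction in equation (8) is negligible because $\mathcal F_z\le N$. This proves equation (20). $\square$

The proof also supplies an asymptotically optimal measurement: undo the twisting and the mean rotation, then measure $\Lambda$. If $N\tau^2\to0$, the sine in equation (26) is asymptotically constant on the state for the best axis. It then suffices to measure $Y$, a combination of the commuting observables $J_y$, $\boldsymbol J^2$ and $N_\varnothing$.

## 4. The optimal precision and a comparison with known readouts

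### 4.1. The optimal time and polar angle

Let all rates be fixed, and first take $\gamma=0$. For $\tau=xN^{-2/3}$, theorem 1 bounds $\mathcal F_{\max}/N^{5/3}$ by a constant times $\min\{x^2,1/x\}+o(1)$. The global optimum therefore lies in a compact range of $x>0$. Theorem 2 holds along every sequence in this range, and hence uniformly on it. Minimizing equation (20) gives the optimum over all times,

$$\chi^2_{\min}\sim3\left(\frac D{2N\sin^4\theta_0}\right)^{2/3},\qquad\tau_{\rm opt}\sim\left(\frac2{N^2D\sin^2\theta_0}\right)^{1/3}.\tag{27}$$

The same argument applies to $N$-dependent rates with fixed ratios and $N^{-1/2}(\ln N)^{3/2}\ll g\ll N$.

For fixed $\gamma>0$, put $\tau=x/(r\sqrt N)$. Theorem 1 again confines $x$, now through $\min\{x,1/x\}$. We find

$$\chi^2_{\min}\sim\frac1{\sqrt N}\,\min_{x>0}\frac{2(2\gamma r^2+Dx^2)}{r^3x\,(1+e^{-2x^2})}.\tag{28}$$

Collisional dephasing alone leaves Heisenberg scaling intact [6]. Combined with flips or loss, it lowers the exponent of the QFI from $5/3$ to $3/2$. Equations (27) and (28) also show that both exponents in equation (15) are sharp.

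For $\gamma=0$, the best polar angle minimizes $D/r^4$. For spontaneous emission this ratio is proportional to $(4-3p)/(pq^2)$, whose minimum is at $p=1-1/\sqrt3$. Table 2 gives this and three other cases. In contrast to the noiseless model, the equator need not be optimal.

**Table 2.** The coefficient $D$ and the angle that minimizes equation (27). Unlisted rates vanish.

| Noise | $D/g$ | $D_0/D$ at $\theta_0=\pi/2$ | Best $\cos\theta_0$ |
|---|---|---|---|
| $g_-=g$ | $p(4-3p)/3$ | $8/5$ | $1-2/\sqrt3$ |
| $l_\uparrow=g$ | $p/12$ | $4$ | $-1/3$ |
| $g_-=g_+=g$ | $\frac43-\frac{2\cos^2\theta_0}{1+\cos^2\theta_0}$ | $1$ | $0$ |
| $l_\uparrow=l_\downarrow=g$ | $\frac13-\frac14\cos^2\theta_0$ | $1$ | $0$ |

### 4.2. A comparison with spin squeezing and the twisting echo

For symmetric one-body loss, $\theta_0=\pi/2$ and $\gamma=0$, the short-time squeezing parameter is [10, 11]

$$\xi_W^2\simeq\frac1{N^2\tau^2}+\frac{N^2\tau^4}6+\frac{g\tau}3.$$

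For $N\tau^2\to0$, equation (20) contains exactly the first and third terms. Thus a better measurement can remove the curvature term, but no measurement can reduce the loss term.

The twisting echo [12] measures only $J_y$ after untwisting. Suppose that the untwisting is noiseless and that $N\tau^2\to0$. By equations (25) and (26), the signal slope of $J_y/S$ has magnitude $2S\tau[1+o(1)]$, the same as that of $Y$. Its variance follows from appendix A with $c_\perp=c_\varnothing=0$. The echo therefore obeys equation (20) with $D_0$ in place of $D$.

For $\gamma=0$, using the total spin and the atom number improves the optimal $\chi^2$ by $(D_0/D)^{2/3}$. At the equator, this factor is about $1.37$ for spontaneous emission and $2.52$ for loss from one level. Conditioning on the atom number was already considered in [14]. Equation (17) quantifies its benefit, extends it to spin flips through $\boldsymbol J^2$, and shows that nothing further can be gained at leading order.

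### 4.3. The role of the noise axis

The noise in equation (6) is symmetric under rotations about the twisting axis. This assumption cannot simply be dropped. Take instead the single jump operator $\sigma_x$ at a fixed rate, with $\gamma=0$ and the CSS along $x$. The parity $\sigma_x^{\otimes N}$ is conserved and $J_y$ reverses it. Equation (2) then gives $\mathcal F(\rho,J_y)=4\langle J_y^2\rangle$, as in [17].

Given the jump record, the $n$ unflipped atoms are in a mixture of $z$-rotations of the ideal twisted state. Their second moment of $J_y$ is at least

$$\big[n(n+1)-n(n-1)|\cos2\tau|^{n-2}\big]/8,$$

by the moments in [4]. For $N^{-1/2}\ll\tau\ll1$, we have $n/N\to1$ in probability. Hence $\mathcal F_{\max}\ge[\frac12-o(1)]N^2$, and the plateau survives this noise.

## 5. Conclusion

We have obtained the large-$N$ QFI of the OAT model under spin flips, one-body loss, individual dephasing and collisional dephasing. Together with a bound for arbitrary inputs and times, this determines the best precision from a CSS over all twisting times, rotation axes and measurements. The plateau is replaced by a maximum of order $N^{5/3}$ or $N^{3/2}$, with the coefficients given by equations (27) and (28).

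Outside the range (19), we have proved only the upper bound. As usual for the QFI, the encoding and the final measurement are taken to be ideal. Two- and three-body losses are not covered.

## Appendix A. Calculation of the moments

For a CSS, the conditional state in equation (7) is $u=\bigotimes_ku_k$, with real unit vectors $u_k$. The pairs $(X_k,u_k)$ are independent and identically distributed. We write $\|\alpha\|_E^2=\mathbb E\|\alpha\|^2$ for a random vector $\alpha$. Constants in both appendices depend only on $\theta_0$ and the rate ratios.

*One atom.* If an atom changes level, its record specifies a path $m(t)\in\{0,\pm\frac12\}$, and $X=2\int_0^\tau[m(t)-m(\tau)]dt$. Otherwise $X=0$. Thus $|X|\le2\tau$, and $X\ne0$ with probability $O(\epsilon)$. Since $N\epsilon\tau^2=O(\sigma^2)$ and $\tau=o(\sigma)$, the centred phase obeys $\mathbb E\Phi^4=O(\sigma^4)$.

Let $|o\rangle$ be the normalized no-jump state, which differs from the initial state by $O(\epsilon)$. Let $|\perp\rangle$ be the real spin state orthogonal to it. For $a\in\{\perp,\varnothing\}$, put

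$$f_\nu=\frac{L_\nu|o\rangle}{\|L_\nu|o\rangle\|},\qquad\lambda_\nu=g_\nu\|L_\nu|o\rangle\|^2,\qquad\lambda_{\nu a}=\lambda_\nu|\langle a|f_\nu\rangle|^2.$$

No jump occurs with probability $\pi_0=1-O(\epsilon)$. A single jump $(\nu,t)$ has density $\pi_\nu(t)=\lambda_\nu[1+O(\epsilon)]$, final state $f_\nu$ and kick $x_\nu t$. Two or more jumps have probability $O(\epsilon^2)$.

Following the idea of quantum least-squares estimation [18], we estimate the kick by the observable

$$H=\sum_ac_a|a\rangle\langle a|,\qquad c_a=\frac\tau2\,\frac{\sum_\nu\lambda_{\nu a}x_\nu}{\sum_\nu\lambda_{\nu a}}.\tag{A.1}$$

Note that $|c_a|\le\tau$. Integration gives

$$\begin{aligned}v&\equiv\sum_\nu\lambda_\nu\int_0^\tau\|(x_\nu t-H)f_\nu\|^2dt=\sum_\nu\lambda_\nu\int_0^\tau x_\nu t\,\langle f_\nu|x_\nu t-H|f_\nu\rangle\,dt\\&=\tau^3\left[\frac13\sum_\nu\lambda_\nu x_\nu^2-\frac14\sum_a\frac{(\sum_\nu\lambda_{\nu a}x_\nu)^2}{\sum_\nu\lambda_{\nu a}}\right].\end{aligned}\tag{A.2}$$

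Up to $O(\epsilon)$, the overlaps $|\langle\perp|f_\nu\rangle|^2$ are $p$ for emission, $q$ for pumping and $4pq$ for dephasing. Hence $v=D\tau^3[1+O(\epsilon)]$. By the Cauchy–Schwarz inequality, the subtracted term is at most three quarters of the first, which gives $D\ge D_0/4$.

*Collective observables.* Consider centred single-atom operators $O_1,\dots,O_n$ in the product state $\mathbb E|u\rangle\langle u|$. They satisfy

$$\Big\|\prod_{j=1}^n\Big(\sum_kO_j^{(k)}\Big)u\Big\|_E\le C_n\prod_{j=1}^n\Big(\sqrt{N\,{\rm Var}\,O_j}+\|O_j\|\Big).\tag{A.3}$$

To see this, expand the squared norm. Terms in which some atom occurs only once vanish. For each remaining atom, apply the Cauchy–Schwarz inequality to its first and last factors and bound the others in norm.

Let $\boldsymbol n$ be the Bloch vector of $|o\rangle$, and let a tilde denote subtraction of the mean in this product state. The mean spin is $\frac N2[\boldsymbol n+O(\epsilon)]$, so

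$$\frac{\boldsymbol J^2}N={\rm const}+\tilde J_{\boldsymbol n}+O(\epsilon)\cdot\tilde{\boldsymbol J}+\frac{\tilde{\boldsymbol J}^2}N,\qquad J_{\boldsymbol n}=\frac{N-N_\varnothing}2-\sum_k|\perp\rangle\langle\perp|_k.$$

It follows that $Y-J_y/S$ equals $-\sum_k\tilde H_k$ plus a remainder. By equation (A.3), the remainder applied to $u$ has norm $O(\tau\epsilon\sqrt N+\tau)=o(\sigma)$. Since ${\rm Var}\,H=O(\epsilon\tau^2)$, the same equation bounds the fourth moment of $Y-J_y/S$ by $O(\sigma^4)$. This operator commutes with $R(\Phi)$, so it has the same moments in $\varrho$.

In the product state $R(\Phi)u$, the mean of $J_y$ is at most $N|\Phi|/2$ in modulus, and its fourth central moment is $O(N^2)$. Thus ${\rm Tr}\,\varrho(J_y/S)^4=O(\sigma^4)$. The two parts of $Y$ commute, so Minkowski's inequality proves the second estimate in equation (22).

The third estimate follows from $R^\dagger J_\pm R=e^{\pm i\Phi}J_\pm$ and $\|(J_\pm/S-1)u\|_E=O(\epsilon+N^{-1/2})$.

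Next, $R^\dagger J_yR=J_y\cos\Phi+J_x\sin\Phi$. The fourth-moment bounds on $\Phi$ and $\tilde{\boldsymbol J}$ allow us to linearize:

$$\Big\|R^\dagger YR\,u-\Big(B+\sum_kY_k\Big)u\Big\|_E=o(\sigma),\qquad Y_k=\frac{s_y^{(k)}}S+X_k-\mathbb EX_k-\tilde H_k.\tag{A.4}$$

Each $Y_k$ has mean zero. Its first term sends $u_k$ to an imaginary vector and the others send it to a real vector, so the squared norms add. By equation (A.2),

$$N\,\mathbb E\langle Y_1^2\rangle=\left(\frac1{Nr^2}+ND\tau^3\right)[1+O(\epsilon)].$$

Adding $\mathbb EB^2=2\gamma\tau$ proves the first estimate in equation (22).

Finally, put $U=e^{4i\tau s_z}$ and $z=\mathbb E\langle U\rangle$. Equation (A.4) and independence give

$${\rm Tr}\,\varrho\,Ye^{4i\tau J_z}Y=2\gamma\tau z^N+Nz^{N-1}\mathbb E\langle Y_1UY_1\rangle+N(N-1)z^{N-2}\,\mathbb E\langle Y_1U\rangle\,\mathbb E\langle UY_1\rangle+o(\sigma^2).$$

Since $\|U-1\|\le2\tau$, the first two terms sum to $\sigma^2[z^N+o(1)]$. Each expectation in the third term has modulus at most

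$$2\tau\,\mathbb E\|Y_1u_1\|=O(\epsilon\tau^2+\tau/N).$$

That term is therefore $O(\sigma^4+\tau^2)=o(\sigma^2)$. As ${\rm Var}\,s_z=r^2/4+O(\epsilon)$, we have

$$|z|^N=e^{-2N\tau^2r^2[1+o(1)]}=e^{-2N\tau^2r^2}+o(1),$$

which proves equation (23).

## Appendix B. The QFI for rotations about the twisting axis

We prove equation (24) by integrating by parts in the jump times, a technique from the calculus of Poisson processes [19]. For a random vector $\alpha$, define

$$\mathcal M(\alpha)=\tfrac12\,\mathbb E\Big[R(\Phi)\big(|\alpha\rangle\langle u|+|u\rangle\langle\alpha|\big)R(\Phi)^\dagger\Big].$$

Then $\varrho=\mathcal M(u)$, and $\partial\equiv-i[J_z,\cdot]$ acts as differentiation with respect to $\Phi$. By equation (2) and the Cauchy–Schwarz inequality,

$$\partial\varrho=\mathcal M(\alpha)\quad\Longrightarrow\quad\mathcal F_z\le\|\alpha\|_E^2.\tag{B.1}$$

We construct one such representation for each term of $\sigma^2$.

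*Projection noise and collisional dephasing.* Put $\alpha_0=-2i(J_z-\langle u|J_z|u\rangle)u$. For any real random weight $w$,

$$\partial\mathcal M(wu)=\mathcal M(w\alpha_0).\tag{B.2}$$

Here $\|\alpha_0\|\le\sqrt N$ and $\|\alpha_0\|_E^2=Nr^2[1+O(\epsilon)]$. Gaussian integration by parts gives

$$2\gamma\tau\,\partial\varrho=\mathcal M(Bu).\tag{B.3}$$

*Jumps of one atom.* Let $T_\nu(t)=\int_t^\tau(x_\nu t'-H)dt'$ and $P_\nu=|f_\nu\rangle\langle f_\nu|$. For any smooth family of linear maps $\mathcal E_x$, integration by parts gives

$$\sum_\nu\lambda_\nu\int_0^\tau\mathcal E'_{x_\nu t}\big[\tfrac{x_\nu}2\{T_\nu(t),P_\nu\}\big]dt=\sum_\nu\lambda_\nu\int_0^\tau\mathcal E_{x_\nu t}\big[\tfrac12\{x_\nu t-H,P_\nu\}\big]dt-\mathcal E_0[Z],\tag{B.4}$$

where $Z=\frac12\sum_\nu\lambda_\nu\{T_\nu(0),P_\nu\}$.

The choice (A.1) makes $\langle\perp|Z|\perp\rangle$ and $\langle\varnothing|Z|\varnothing\rangle$ vanish. Also $\langle\perp|Z|\varnothing\rangle=0$, since no $f_\nu$ overlaps both states. Therefore

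$$Z=\tfrac12\big(|e_Z\rangle\langle o|+|o\rangle\langle e_Z|\big)$$

for a real vector $e_Z$ of norm $O(\epsilon\tau)$. The boundary term can thus be assigned to the no-jump record.

Define real random single-atom vectors $\eta$ and $\alpha$ as follows. On a single-jump record, set

$$\eta=\frac{\lambda_\nu}{\pi_\nu(t)}\,x_\nu T_\nu(t)f_\nu,\qquad\alpha=\frac{\lambda_\nu}{\pi_\nu(t)}\,(x_\nu t-H)f_\nu.$$

On the no-jump record, set $\eta=0$ and $\alpha=-e_Z/\pi_0$. On all other records, set both to zero. Equation (A.2), and equation (B.4) with $\mathcal E_x={\rm Tr}$, give

$$\mathbb E\langle u_1|\eta\rangle=v,\qquad\mathbb E\langle u_1|\alpha\rangle=0,\qquad\|\alpha\|_E^2=v[1+O(\epsilon)],\qquad\|\eta\|_E^2=O(\epsilon\tau^4).\tag{B.5}$$

For $k\ge1$, let $\eta_k$ and $\alpha_k$ be obtained from $u$ by replacing its $k$th factor with these vectors. If $w$ depends only on the records of other atoms, equation (B.4) states that

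$$\partial\mathcal M(w\eta_k)=\mathcal M(w\alpha_k).\tag{B.6}$$

*Summing over atoms.* Divide the atoms into two nearly equal halves $I$ and $I'$. Put $\zeta=\sum_{k\in I}(\eta_k-vu)$. By equation (B.5), cross terms between different atoms vanish, so

$$\|\zeta\|_E^2=O(N\epsilon\tau^4),\qquad\Big\|\sum_{k\in I}\alpha_k\Big\|_E^2=|I|v[1+O(\epsilon)].$$

Mark the jumps in $I'$ as in section 3.2, now with $\tau_1=\tau$. Let $w$ indicate that their number $K$ is at least half its mean, which is of order $N\epsilon$. Chernoff's bound gives $\Pr(w=0)\le e^{-cN\epsilon}$ for some $c>0$. Summing equation (B.6) yields

$$|I|v\,\partial\varrho=\mathcal M\Big(w\sum_{k\in I}\alpha_k\Big)-\partial\mathcal M(w\zeta)+|I|v\,\partial\mathcal M\big((1-w)u\big).\tag{B.7}$$

We treat the three terms in turn.

1. By independence, removing $w$ from the first term changes its argument by $o(\sigma)$ in $\|\cdot\|_E$.

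2. None of $u$, $w$ and $\zeta$ depends on the marked times in $I'$. Integrating by parts in those times gives $\partial\mathcal M(w\zeta)=\mathcal M(w\ell\zeta)$, where
$$\ell=-\frac1K\sum_{j=1}^K\frac{b'(t_j)}{x_{\nu_j}b(t_j)}.$$
Equation (14) gives $\mathbb E(w\ell^2)=O(1/(N\epsilon\tau^2))$. Since $\|\zeta\|$ depends only on the records in $I$, we obtain $\|w\ell\zeta\|_E=O(\tau)=o(\sigma)$.

3. By equation (B.2), the last term is $\mathcal M$ of a vector of norm $O(\sigma^2\sqrt N\,e^{-cN\epsilon/2})$. This is $o(\sigma)$ by the last condition in equation (19).

Now add equation (B.7) for both halves, equation (B.3), and equation (B.2) with $w=1/(Nr^2)$. The result is

$$\left(\frac1{Nr^2}+2\gamma\tau+Nv\right)\partial\varrho=\mathcal M\Big(\frac{\alpha_0}{Nr^2}+Bu+\sum_{k=1}^N\alpha_k+o(\sigma)\Big).$$

The first vector on the right is imaginary and the next two are real. The variable $B$ is centred and independent of the records. The three squared norms therefore add, giving $\sigma^2[1+o(1)]$. The coefficient on the left is also $\sigma^2[1+o(1)]$, so equation (B.1) proves equation (24).
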